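# Simultaneous approximation to a number and its square, without the subspace theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** *In 2002, D. Roy showed that the measure of simultaneous approximation to a real number and its square found by Davenport and Schmidt is attained, that the numbers attaining it form a countable set, and that they are all transcendental. We give a short self-contained proof of these three assertions. The last one, previously drawn from Schmidt's subspace theorem, is obtained here from an auxiliary polynomial and one differentiation.*

## 1. Introduction

Let $\xi$ be a real number and let $\gamma=(1+\sqrt5)/2$. Following Roy, we call $\xi$ *extremal* if $1,\xi,\xi^2$ are linearly independent over $\mathbf Q$ and if, for some constant $c>0$, the system

$$0<x_0\leqslant X,\qquad |x_0\xi-x_1|\leqslant cX^{-1/\gamma},\qquad |x_0\xi^2-x_2|\leqslant cX^{-1/\gamma}\tag{1.1}$$

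can be solved in integers for every $X\geqslant1$. Davenport and Schmidt [3] proved that $c$ cannot then be taken arbitrarily small. Our aim is to reprove the following results of Roy [7], [8].

THEOREM 1.1. – *Extremal numbers exist. They form a countably infinite set, and each of them is transcendental.*

The examples come from the Fibonacci word on two letters $a,b$, which is the limit of the words $f_0=ab$, $f_1=aba$, $f_{k+2}=f_{k+1}f_k$. When $a,b$ are distinct positive integers, its letters are the partial quotients of a real number $\xi_{a,b}=[0,a,b,a,a,b,\dots]$.

THEOREM 1.2. – *The number $\xi=\xi_{a,b}$ is extremal. More precisely, there are triples of non-negative integers $\mathbf y_k=(Y_k,y_{k,1},y_{k,2})$ such that $Y_k\to\infty$ and*

$$Y_{k+1}\asymp Y_k^{\gamma},\qquad \max_{j=1,2}|Y_k\xi^j-y_{k,j}|\ll Y_k^{-1}.\tag{1.2}$$

Here is how our proof stands with respect to earlier work.

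(1) *Existence* (§2). The examples are Roy's, and their recurrence is that of [8, Lemma 6.1]. We only shorten the verification given in [7], [8] and [6].

(2) *Countability* (§3). We use the minimal points of Davenport and Schmidt, with the ideas of their Lemmas 2 and 5, to reach the recurrence found in [8, §5]. A single determinant, in the style of Jarník's estimates (see [5]), gives all the growth rates at once. It removes the need for the lattice bases and heights of planes of [8, §4]. One matrix expansion takes the place of the bracket calculus of [8, §§2–3].

(3) *Transcendence* (§4). This is the main simplification. Roy appeals to the subspace theorem [11, Chapter VI, Theorem 1B], and the earlier proof for $\xi_{a,b}$ in [1] rests on another theorem of Schmidt of the same kind. We use nothing deeper than the implicit function theorem. If $\xi$ were algebraic, its sequence of approximations would admit a first-order deformation over $\mathbf Q$, and these approximations are too isolated for that. Lemmas 4.2 and 4.3 follow the pattern of Mahler's method [4], which was applied to complex dynamics in [2]. The matrices $M_k$ attached to a general extremal number come from [9], and polynomials in its approximation triples are studied in [10]. I know of no earlier proof of the transcendence assertion that avoids the Thue–Siegel–Roth–Schmidt method.

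A reader who grants the subspace theorem may stop after §3. With §4, the proof uses no result from the works just cited.

**Notation.** We identify $\mathbf x=(x_0,x_1,x_2)$ with the symmetric matrix $\begin{pmatrix}x_0&x_1\\x_1&x_2\end{pmatrix}$. We put $\Xi=(1,\xi,\xi^2)$, a matrix of rank one, and $L(\mathbf x)=\|\mathbf x-x_0\Xi\|$, using the maximum norm. The sign $\propto$ means equality up to a non-zero scalar factor. The constants implied by $\ll$, $\asymp$ and $O$ do not depend on the running indices.

## 2. Fibonacci continued fractions

Given a sequence $(\mathbf y_k)_{k\geqslant0}$ of invertible symmetric matrices, define $M_k$ by

$$\mathbf y_{k+2}=\mathbf y_kM_k\mathbf y_{k+1}.\tag{2.1}$$

LEMMA 2.1. – *If $\mathbf y_{k+3}=\mathbf y_{k+2}\mathbf y_k^{-1}\mathbf y_{k+2}$, then $M_{k+1}={}^tM_k$. The same holds with $\propto$ in place of both equalities.*

*Proof.* We have $M_{k+1}=\mathbf y_{k+1}^{-1}\mathbf y_{k+3}\mathbf y_{k+2}^{-1}=\mathbf y_{k+1}^{-1}\mathbf y_{k+2}\mathbf y_k^{-1}={}^tM_k$. □

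*Proof of Theorem 1.2.* Put $A=\begin{pmatrix}a&1\\1&0\end{pmatrix}$, $B=\begin{pmatrix}b&1\\1&0\end{pmatrix}$ and

$$\mathbf y_0=I,\qquad \mathbf y_1=A,\qquad \mathbf y_2=ABA,\qquad \mathbf y_{k+3}=\mathbf y_{k+2}\mathbf y_k^{-1}\mathbf y_{k+2}.$$

These matrices are symmetric and lie in $\mathrm{GL}_2(\mathbf Z)$. By the lemma, $M_k$ is alternately $AB$ and $BA$. So (2.1) shows that $\mathbf y_k$ has positive entries for $k\geqslant2$ and that $Y_{k+2}\geqslant2Y_kY_{k+1}$.

Transposing (2.1) gives $\mathbf y_{k+2}M_{k+2}=(\mathbf y_{k+1}M_{k+1})(\mathbf y_kM_k)$. Hence $\mathbf y_kM_k$ is the word $f_k$ written in $A$ and $B$. By the definition of the continued fraction, ${}^t(1,\xi)\propto\mathbf y_kM_k\,{}^t(1,\theta_k)$ for some $\theta_k>0$. Therefore $\xi$ lies between $y_{k,1}/Y_k$ and $y_{k,2}/y_{k,1}$, which differ by $1/(Y_ky_{k,1})$. It follows that all entries of $\mathbf y_k$ are $\asymp Y_k$ for $k\geqslant 2$, and that $L(\mathbf y_k)\ll Y_k^{-1}$.

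Now (2.1) gives $Y_{k+2}\asymp Y_kY_{k+1}$. Thus the numbers $\delta_k=\log Y_{k+1}-\gamma\log Y_k$ satisfy $\delta_{k+1}=-\delta_k/\gamma+O(1)$, and so are bounded. This proves (1.2), and $\mathbf y_k$ solves (1.1), with a fixed $c$, for $Y_k\leqslant X<Y_{k+1}$.

Finally, the proportion of the letter $a$ in $f_k$ tends to the irrational number $1/\gamma$. So the infinite expansion of $\xi$ is not ultimately periodic, and $\xi$ is neither rational nor quadratic, by Lagrange's theorem. □

## 3. Countability

From now on, $\xi$ is an arbitrary extremal number.

PROPOSITION 3.1. – *There are points $\mathbf y_k\in\mathbf Z^3$ $(k\geqslant0)$, with increasing positive first coordinates $Y_k$, such that*

(i) *$Y_{k+1}\asymp Y_k^\gamma$, $\ L(\mathbf y_k)\ll Y_k^{-1}$ and $1\leqslant|\det\mathbf y_k|\ll1$;*

(ii) *for $k\geqslant2$, any point of $\mathbf Z^3$ outside the line $\mathbf R\mathbf y_k$ is at distance $\gg Y_{k-1}^{-1}$ from it;*

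(iii) *$\mathbf y_{k+3}\propto\mathbf y_{k+2}\mathbf y_k^{-1}\mathbf y_{k+2}$.*

By (iii), the three integer points $\mathbf y_0,\mathbf y_1,\mathbf y_2$ determine all the lines $\mathbf R\mathbf y_k$, hence their limit $\mathbf R\Xi$. So the set of extremal numbers is at most countable. It is infinite because the $\xi_{a,b}$ are distinct.

*Proof.* The minimum of $L$ over the integer points with $0<x_0\leqslant X$ is a positive step function of $X\geqslant1$ which tends to $0$. Let $1=X_1<X_2<\cdots$ be the beginnings of its steps. Let $L_i=L(\mathbf x_i)$ be its value at $X_i$, where $\mathbf x_i\in\mathbf Z^3$ has first coordinate $X_i$. Since $X_i$ increases and $L_i$ decreases, no two of the $\mathbf x_i$ are proportional. By (1.1) and the triangle inequality,

$$L_i\leqslant cX_{i+1}^{-1/\gamma},\qquad \Big\|\mathbf x_i-\frac{X_i}{X_j}\mathbf x_j\Big\|\leqslant2L_i\quad(i<j).\tag{3.1}$$

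(i) Suppose that $\det\mathbf x_i=0$, and write $x_{i,1}/X_i=p/q$ in lowest terms. Since $x_{i,2}=X_ip^2/q^2$, we have $q^2\mid X_i$. So the kernel of $\mathbf x_i$ contains the vector $\mathbf v={}^t(p,-q)$, of norm $\ll X_i^{1/2}$. By (3.1), the integer vector $\mathbf x_{i-1}\mathbf v$ has norm $\ll X_i^{1/2-1/\gamma}$, and thus vanishes if $i$ is large. This is impossible, as symmetric $2\times2$ matrices with a common non-zero kernel are proportional. Hence, for large $i$,

$$1\leqslant|\det\mathbf x_i|\ll X_iL_i,\qquad\text{and so}\qquad X_{i+1}\ll X_i^\gamma.\tag{3.2}$$

The plane $V_i=\langle\mathbf x_i,\mathbf x_{i+1}\rangle$ is not ultimately constant, because $\Xi=\lim\mathbf x_i/X_i$ lies in no rational plane. Let $i_0<i_1<\cdots$ be the large indices $i$ with $V_{i-1}\neq V_i$, and put $\mathbf y_k=\mathbf x_{i_k}$. For $i=i_k$ and $j=i_{k+1}$, the plane $V_i=V_{j-1}$ contains $\mathbf x_j$ but not $\mathbf x_{j+1}$. Therefore

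$$\begin{aligned}1\leqslant|\det(\mathbf x_i,\mathbf x_{i+1},\mathbf x_{j+1})|&=\Big|\det\Big(\mathbf x_i-\frac{X_i}{X_{i+1}}\mathbf x_{i+1},\ \mathbf x_{i+1},\ \mathbf x_{j+1}-\frac{X_{j+1}}{X_j}\mathbf x_j\Big)\Big|\\&\ll \frac{L_iX_{i+1}\,L_jX_{j+1}}{X_j}\ll\frac{(X_{i+1}X_{j+1})^{1/\gamma^2}}{X_j}.\end{aligned}$$

In other words, $X_{i+1}X_{j+1}\gg X_j\cdot X_j^\gamma$. Since $X_{i+1}\leqslant X_j$ and $X_{j+1}\ll X_j^\gamma$, we get both $X_{i+1}\asymp X_j$ and $X_{j+1}\asymp X_j^\gamma$. As this holds for every $k$, we have $Y_{k+1}\asymp X_{i_k+1}\asymp Y_k^\gamma$. The rest of (i) follows from (3.1) and (3.2).

(ii) The planes $\langle\mathbf y_k,\mathbf y_{k+1}\rangle=V_{i_k}$ differ for consecutive $k$, so $\mathbf y_{k-2},\mathbf y_{k-1},\mathbf y_k$ are linearly independent. If $\mathbf z\in\mathbf Z^3\setminus\mathbf R\mathbf y_k$, then $\det(\mathbf y_l,\mathbf y_k,\mathbf z)\neq0$ for $l=k-1$ or $l=k-2$. For any real $t$, this gives

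$$1\leqslant\Big|\det\Big(\mathbf y_l-\frac{Y_l}{Y_k}\mathbf y_k,\ \mathbf y_k,\ \mathbf z-t\mathbf y_k\Big)\Big|\ll\frac{Y_k}{Y_{k-2}}\|\mathbf z-t\mathbf y_k\|\ll Y_{k-1}\|\mathbf z-t\mathbf y_k\|.$$

(iii) Let $\mathbf x^*$ denote the adjugate of $\mathbf x$. It is linear in $\mathbf x$, and $\Xi\,\Xi^*=\Xi^*\Xi=0$. Write $\mathbf y_{k+2}=\alpha\Xi+\mathbf e$ and $\mathbf y_{k+3}=\beta\Xi+\mathbf f$, with $\alpha=Y_{k+2}$ and $\beta=Y_{k+3}$. Then $\|\mathbf e\|\ll1/\alpha$ and $\|\mathbf f\|\ll1/\beta$, while $\alpha^2/\beta\asymp Y_k$ because $2\gamma^2-\gamma^3=1$. Hence

$$\mathbf z:=\mathbf y_{k+2}\,\mathbf y_{k+3}^*\,\mathbf y_{k+2}=\alpha^2\,\Xi\mathbf f^*\Xi+\beta\,\mathbf e\,\Xi^*\mathbf e+O(1/\beta)=t\,\Xi+O(Y_k^{-1})$$

with $|t|\ll Y_k$, since $\Xi$ has rank one. So the invertible symmetric integer matrix $\mathbf z$ lies within $O(Y_k^{-1})$ of $(t/Y_k)\mathbf y_k$. By (ii), $\mathbf z\propto\mathbf y_k$ for large $k$. This is (iii), once finitely many terms are discarded. □

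## 4. Transcendence

We keep the sequence of Proposition 3.1 and define $M_k$ by (2.1). By (i), the matrices $M_k$ have a common denominator. By (iii) and Lemma 2.1, $M_{k+2}\propto M_k$. Write

$$\mathbf y_k=Y_k\,Z(r_k,w_k),\qquad\text{where}\quad Z(r,w)=\begin{pmatrix}1&r\\r&r^2+w\end{pmatrix}.$$

Then $r_k=y_{k,1}/Y_k$ tends to $\xi$, and $w_k=\det(\mathbf y_k)/Y_k^2$ satisfies $|w_k|\asymp Y_k^{-2}$. Comparing first columns and determinants in (2.1), we find

$$r_{k+2}=r_k+w_kF_k(r_k,r_{k+1}),\qquad w_{k+2}=w_kw_{k+1}G_k(r_k,r_{k+1}),\tag{4.1}$$

where

$$\mu_k(u,v)=(1,u)M_k\,{}^t(1,v),\qquad F_k=\frac{(0,1)M_k\,{}^t(1,v)}{\mu_k},\qquad G_k=\frac{\det M_k}{\mu_k^2}.$$

The functions $F_k,G_k\in\mathbf Q(u,v)$ depend only on the parity of $k$. Since $|w_{k+2}|\asymp|w_kw_{k+1}|$, we have $|G_k(r_k,r_{k+1})|\asymp1$, and so $\mu_k(\xi,\xi)\neq0$. Thus $F_k$ and $G_k$ are regular at $(\xi,\xi)$.

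We first express the whole sequence in terms of the point $\tau_k=(w_k,w_{k+1})$.

LEMMA 4.1. – *On some open bidisc $D$ centred at $0\in\mathbf C^2$, there are holomorphic functions $R_n(s,t)$, $W_n(s,t)$ $(n\geqslant0)$ satisfying the recurrence (4.1), with $W_0=s$ and $W_1=t$, such that*

(a) *$R_n\to\xi$ uniformly on $D$;*

(b) *the Taylor coefficients of $R_0$ and $R_1$ at $0$ lie in $\mathbf Q(\xi)$;*

(c) *for every large even $k$, we have $R_n(\tau_k)=r_{k+n}$ and $W_n(\tau_k)=w_{k+n}$ for all $n\geqslant0$.*

*Proof.* Run (4.1) from arbitrary initial values $(R_0,R_1,W_0,W_1)=(u,v,s,t)$ in a small complex neighbourhood of $(\xi,\xi,0,0)$. By induction, $|W_{n+2}|\leqslant|W_n|/2$, $\ |R_{n+2}-R_n|\ll|W_n|$, and $R_n$ stays close to $\xi$. So $(R_{2n},R_{2n+1})$ converges uniformly to a holomorphic map $\Phi(u,v,s,t)$, and $\Phi(u,v,0,0)=(u,v)$.

Each $R_n$ has Taylor coefficients in $\mathbf Q(\xi)$ at $(\xi,\xi,0,0)$. The same is true of $\Phi$, because the order of vanishing of $W_n$, and hence of $R_{n+2}-R_n$, tends to infinity. By the implicit function theorem, the equation $\Phi=(\xi,\xi)$ locally defines $u$ and $v$ as holomorphic functions of $(s,t)$, again with coefficients in $\mathbf Q(\xi)$. Substituting them in $R_n$ and $W_n$ gives (a) and (b). For large even $k$, the point $(r_k,r_{k+1},w_k,w_{k+1})$ is close to $(\xi,\xi,0,0)$ and solves this equation, since $r_{k+n}\to\xi$. This gives (c). □

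LEMMA 4.2. – *A holomorphic function on $D$ which vanishes at infinitely many $\tau_k$ is zero.*

*Proof.* At $\tau_k$ we have $|s^it^j|\asymp|w_k|^{i+j\gamma}$. Since $\gamma$ is irrational, a non-zero Taylor series has exactly one term for which $i+j\gamma$ takes its least value $e$. The finitely many other terms of degree at most $e$, as well as the remainder, are $o(|w_k|^e)$ at $\tau_k$. So the sum is non-zero for large $k$. □

LEMMA 4.3. – *If $\xi$ is algebraic, then $\partial R_0/\partial s$ and $\partial R_1/\partial s$ take rational values at $\tau_k$ for every large even $k$.*

*Proof.* Let $d$ be the degree of $\xi$, let $N=10d+1$, and fix $j\in\{0,1\}$. Consider the polynomials $P\in\mathbf Z[x,s,t]$ of degree less than $N$ in each variable. Asking that $P(R_j,s,t)$ vanish to order at least $4N$ at $0$ imposes, by (b), at most $2N(4N+1)d<N^3$ linear conditions over $\mathbf Q$ on the $N^3$ coefficients of $P$. So some $P\neq0$ has this property.

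For large even $k$, the rational number $P(r_{k+j},w_k,w_{k+1})$ is then $O(Y_k^{-8N})$, by (c). Its denominator is at most $(Y_k^2Y_{k+1}^3)^N\ll Y_k^{7N}$. It is therefore zero when $k$ is large, and Lemma 4.2 gives $P(R_j,s,t)=0$ identically.

Among the non-zero integer polynomials satisfying this identity, now take $P$ of least degree in $x$. This degree is positive, and $P_x(R_j,s,t)$ is not identically zero. By Lemma 4.2, for large even $k$,

$$\frac{\partial R_j}{\partial s}(\tau_k)=-\frac{P_s}{P_x}(r_{k+j},w_k,w_{k+1})\in\mathbf Q.\qquad\square$$

*End of the proof of Theorem 1.1.* Suppose that $\xi$ is algebraic, and fix an even $k$ large enough for (c) and Lemma 4.3. From here on, the running index is $n$, and a prime denotes the value of $\partial/\partial s$ at $\tau_k$. Put $Z_n=Z(R_n,W_n)$ and define matrix functions on $D$ by

$$U_0=Y_kZ_0,\qquad U_1=Y_{k+1}Z_1,\qquad U_{n+2}=U_nM_{k+n}U_{n+1}.$$

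Then $U_n(\tau_k)=\mathbf y_{k+n}$. For every large even $m$, we likewise have $U_n(\tau_m)\propto\mathbf y_{m+n}\propto Z_n(\tau_m)$. So Lemma 4.2 shows that $U_n=h_nZ_n$ on $D$, where $h_n$ is the upper left entry of $U_n$. Differentiating these two expressions gives

$$U'_{n+2}=U'_nM_{k+n}\mathbf y_{k+n+1}+\mathbf y_{k+n}M_{k+n}U'_{n+1},\tag{4.2}$$

$$U'_n\in\mathbf R\mathbf y_{k+n}+Y_{k+n}Z'_n.\tag{4.3}$$

By Lemma 4.3, $U_0'$ and $U_1'$ are rational. Let $q$ be a common denominator for them and for all the $M_{k+n}$. By (4.2) and induction, the symmetric matrix $q^{n+1}U'_n$ has integer entries.

We next bound $Z_n'$. By (a) and Cauchy's inequality, $R'_n\to0$. Taking logarithmic derivatives in the second relation of (4.1), we see that the numbers $\ell_n=W'_n/w_{k+n}$ satisfy $\ell_{n+2}=\ell_{n+1}+\ell_n+O(1)$. Hence $|W'_n|\ll2^nY_{k+n}^{-2}$. The first relation of (4.1) then gives $|R'_{n+2}-R'_n|\ll2^nY_{k+n}^{-2}$. Summing this over $n,n+2,\dots$ gives the same bound for $|R'_n|$. Thus

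$$\|Z'_n\|\ll2^nY_{k+n}^{-2}.$$

By (4.3), the integer point $q^{n+1}U'_n$ lies within $O\big((2q)^n/Y_{k+n}\big)$ of the line $\mathbf R\mathbf y_{k+n}$. This distance is $o(1/Y_{k+n-1})$, because $Y_{k+n}/Y_{k+n-1}$ grows doubly exponentially. By Proposition 3.1(ii), we therefore have $U'_n=\lambda_n\mathbf y_{k+n}$ with $\lambda_n\in\mathbf R$, for all large $n$.

By (4.2), such a relation for $n+2$ and $n+1$ implies it for $n$, with $\lambda_n=\lambda_{n+2}-\lambda_{n+1}$. So $U_0'=\lambda_0\mathbf y_k$. As the upper left entry of $U_0$ is constant, we get $\lambda_0=0$ and $U'_0=0$. This contradicts $\det U_0=Y_k^2\,s$. Hence $\xi$ is transcendental. □
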